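\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\Cb}{\mathcal{C}(b,\mu)}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{question*}{Question}

\title{A Carath\'eodory-Julia theorem for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarason's form of the Carath\'eodory-Julia Theorem decides when all functions in a de Branges-Rovnyak space $\hb$ have a non-tangential limit at a given point. Poltoratski's theorem provides such limits almost everywhere for the Clark measures of $b$. We settle the problem for an arbitrary measure $\mu$ on the circle. Let $c$ be the self-map of the disk whose Clark measure is $\mu$. We prove that all functions in $\hb$ have non-tangential limits $\mu$-almost everywhere if and only if, at $\mu$-almost every point, the quotient $(1-|b|)/(1-|c|)$ is bounded outside a set satisfying a Wiener-type area condition. For every $b$ and $\mu$ we also find the optimal tangential regions for almost everywhere convergence. An example shows that the size of the kernel functions in non-tangential regions does not determine the answer.
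\end{abstract}

\maketitle
\tableofcontents

\section{Background}

\subsection{Boundary values at a single point.}

Throughout, $b$ is an analytic self-map of the unit disk $\D$, and $m$ is normalized arc length on the circle $\T$. The de Branges-Rovnyak space $\hb$ is the Hilbert space with reproducing kernel
\[ k^b_z(w)=\frac{1-\conj{b(z)}b(w)}{1-\conj z w},\qquad \|k^b_z\|_b^2=\frac{1-|b(z)|^2}{1-|z|^2}. \]
It is contained in the Hardy space $H^2$. It equals $H^2$ for $b=0$, and it is the model space $H^2\ominus bH^2$ for inner $b$. We refer to \cite{Sar94} for its basic theory. Boundary limits are always understood to be finite.

The local theory begins with the following result \cite{Sar88}.

\begin{thm}[\textbf{Carath\'eodory-Julia, Sarason}]\label{T:CJ}
For $\zeta\in\T$, the following are equivalent.
\begin{enumerate}[(i)]
\item $b$ has an angular derivative in the sense of Carath\'eodory at $\zeta$.
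\item $\liminf_{z\to\zeta}\|k^b_z\|_b<\infty$.
\item Every $f\in\hb$ has a non-tangential limit at $\zeta$.
\end{enumerate}
\end{thm}

Ahern and Clark \cite{AC70} and Fricain and Mashreghi \cite{FM08} expressed these conditions through the factorization of $b$. If $b\not\equiv0$ has zeros $a_n$ and singular measure $\sigma$, put
\[ dM=\sum_n(1-|a_n|^2)\,d\delta_{a_n}+d\sigma-\log|b|\,dm. \]
Protas \cite{Pro72} studied tangential approach. General approach regions were treated by Duan, Li and Mashreghi \cite{DLM25} for inner $b$. Luo and Malman \cite{LM26} extended this to all $b$ and to derivatives of all orders. For the functions themselves, the result is as follows.

\begin{thm}[\textbf{Duan-Li-Mashreghi, Luo-Malman}]\label{T:LM}
Let $\Omega\subset\D$ be a simply connected domain which touches $\T$ only at $\zeta$ and is star-shaped with respect to $\zeta$ near that point. The following are equivalent.
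\begin{enumerate}[(i)]
\item Every $f\in\hb$ has a limit as $z\to\zeta$ in $\Omega$.
\item $\sup_{z\in\Omega}\|k^b_z\|_b<\infty$.
\item $\sup_{z\in\Omega}\int|1-\conj wz|^{-2}\,dM(w)<\infty$.
\end{enumerate}
\end{thm}

\subsection{Boundary values almost everywhere. Work of Poltoratski and Aleksandrov.}

In these theorems one point has to serve all functions at once. For $b=0$ there is no such point, although every function has non-tangential limits $m$-almost everywhere by Fatou's theorem. The general problem is therefore this:

\smallskip
\emph{For which measures $\mu$ on $\T$, and along which regions, does every function in $\hb$ have a limit at $\mu$-almost every point?}
\smallskip

Theorems \ref{T:CJ} and \ref{T:LM} are the case of a point mass. For continuous singular measures there are two fundamental results. Write
\[ P_z(t)=\frac{1-|z|^2}{|t-z|^2},\qquad P\mu(z)=\int_\T P_z\,d\mu,\qquad K\mu(z)=\int_\T\frac{d\mu(t)}{1-z\conj t}. \]
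The Clark measures $\sigma_\lambda$ of $b$, $\lambda\in\T$, are defined by $P\sigma_\lambda=\Re\frac{\lambda+b}{\lambda-b}$.

\begin{thm}[\textbf{Poltoratski} \cite{Pol93}]\label{T:Pol}
For each $\lambda\in\T$, every $f\in\hb$ has non-tangential limits $\sigma_\lambda$-almost everywhere.
\end{thm}

\begin{thm}[\textbf{Aleksandrov} \cite{Ale95}]\label{T:Ale}
Let $b$ be inner. Suppose that $\|f\|_{L^2(\mu)}\le C\|f\|_b$ for all $f\in\hb$ which are continuous on $\conj\D$. Then every $f\in\hb$ has non-tangential limits $\mu$-almost everywhere.
\end{thm}

Measures satisfying the inequality in Theorem \ref{T:Ale} are called Carleson measures for $\hb$. They cannot be recognized by testing on the kernels $k^b_z$ alone \cite{NV02}. Lacey, Sawyer, Shen, Uriarte-Tuero and Wick \cite{LSSUW} characterized them by two-weight testing conditions. Together with the Nikishin-Maurey theorem (Theorem \ref{T:NM} below), this gives an indirect answer to the non-tangential problem for inner $b$: convergence holds precisely when $w\mu$ passes the tests for \emph{some} weight $w>0$. It does not say how to find the weight. To our knowledge, no pointwise criterion in terms of $b$ and $\mu$ was known.

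\subsection{Lebesgue measure and tangential regions.}

Littlewood \cite{Lit27} showed that Fatou's theorem fails along tangential curves. In Dirichlet-type spaces, which are smaller than $H^2$, Nagel, Rudin and Shapiro \cite{NRS82} found tangential regions along which it holds. In terms of the kernel $k_z$ of the space, their regions take the form $|\zeta-z|\,\|k_z\|^2\le C$. For spaces on which multiplication by $z$ is a contraction, Aleman, Richter and Sundberg \cite{ARS07} characterized non-tangential convergence of quotients of functions by the growth of $(1-|z|^2)\|k_z\|^2$. All these results concern Lebesgue measure.

\section{Main results}

\subsection{Non-tangential limits for general measure and symbol.}

Let $\mu$ be a Borel probability measure on $\T$, and put $c=1-1/K\mu$. Since $2\Re K\mu=1+P\mu$, the function $c$ is a self-map of $\D$, and $\mu$ is its Clark measure at $1$. We define the \emph{Julia quotient of $b$ relative to $\mu$} by
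\begin{equation}\label{E:R}
R(z)=\frac{\|k^b_z\|_b^2}{\|k^c_z\|_c^2}=\frac{1-|b(z)|^2}{1-|c(z)|^2}=\big(1-|b(z)|^2\big)\frac{|K\mu(z)|^2}{P\mu(z)}.
\end{equation}
Comparing $b$ with a second self-map is an idea from Sarason's treatment of absolute continuity of Clark measures \cite[Chapter III]{Sar94} and from Shapiro's relative angular derivatives \cite{Sha01}. There the relevant quotient is $(1-b)/(1-c)$.

\begin{defn*}
Let $dA$ denote area measure. The set $\Cb$ consists of the points $\zeta\in\T$ such that
\begin{equation}\label{E:Wiener}
\int_{\{z\in\D\,:\,R(z)>C\}}\frac{dA(z)}{|\zeta-z|^2}<\infty\quad\text{for some }C>0.
\end{equation}
\end{defn*}

In the language of potential theory, \eqref{E:Wiener} says that $R$ is bounded outside a set which is minimally thin at $\zeta$.

\begin{mainthm}\label{T:A}
Let $b:\D\to\D$ be analytic and let $\mu$ be a Borel probability measure on $\T$.
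\begin{enumerate}[(i)]
\item Every $f\in\hb$ has a non-tangential limit at $\mu$-almost every point of $\Cb$.
\item Some $f\in\hb$ satisfies $\sup_{0<r<1}|f(r\zeta)|=\infty$ at $\mu$-almost every point $\zeta\notin\Cb$.
\end{enumerate}
In particular, all functions in $\hb$ have non-tangential limits $\mu$-almost everywhere if and only if \eqref{E:Wiener} holds $\mu$-almost everywhere.
\end{mainthm}

For $\mu=\delta_1$ we have $c(z)=z$, so $R(z)=\|k^b_z\|_b^2$ is the quantity in Theorem \ref{T:CJ}. For $\mu=m$ we have $c=0$ and $R\le1$, which corresponds to Fatou's theorem. If $\mu$ is a normalized Clark measure of a self-map $\varphi$, then $c$ is $\varphi$ followed by an automorphism of $\D$. This gives the following consequence, in which the case $\varphi=b$ is Theorem \ref{T:Pol}.

\begin{cor}
If $\varphi:\D\to\D$ is analytic and $1-|b|\le C(1-|\varphi|)$ in $\D$, then every $f\in\hb$ has non-tangential limits almost everywhere with respect to each Clark measure of $\varphi$.
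\end{cor}

The criterion can be read off from the factorization of $b$, since $1-|b(z)|^2$ is comparable to
\[ \min\Big\{1,\ (1-|z|^2)\int\frac{dM(w)}{|1-\conj wz|^2}\Big\}. \]
The proof of Theorem \ref{T:A} uses none of Theorems \ref{T:CJ}--\ref{T:Ale} and no two-weight theory.

\subsection{The optimal tangential regions.}

For $z\in\D$ and $\zeta\in\T$, let
\[ I(z,\zeta)=\{t\in\T:|t-z|\le|\zeta-z|\},\qquad N(z,\zeta)=\mu\big(I(z,\zeta)\big)\,\|k^b_z\|_b^2. \]
For $z\ne0$, the set $I(z,\zeta)$ is the smallest closed arc centered at $z/|z|$ which contains $\zeta$. We show that convergence takes place along the sublevel sets of $N(\cdot,\zeta)$, and that these are the largest symmetric regions with this property. By a \emph{symmetric family of regions} we mean
\[ \Omega(\zeta)=\{0\}\cup\{z\in\D\setminus\{0\}:|\arg(z\conj\zeta)|<\ell(z)\},\qquad\zeta\in\T, \]
where $\ell:\D\to(0,\infty)$ is any function with $\ell(z)\to0$ as $|z|\to1$. Up to the origin, this includes the rotations of the regions
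\[ \Omega_\rho=\{z\in\D:1-|z|>\rho(|\arg z|)\} \]
used in \cite{LM26}, where $\rho$ is continuous and increasing, $\rho(0)=0$ and $\rho(x)>0$ for $x>0$.

\begin{mainthm}\label{T:B}
Let $b$ and $\mu$ be as in Theorem \ref{T:A}.
\begin{enumerate}[(i)]
\item Let $f\in\hb$. For $\mu$-almost every $\zeta\in\Cb$ and every $C>0$, $f(z)$ tends to its non-tangential limit as $z\to\zeta$ in $\{z:N(z,\zeta)\le C\}$.
\item Let $\Omega(\zeta)$ be a symmetric family of regions, and let $G$ be the set of $\zeta\in\Cb$ for which
\begin{equation}\label{E:N}
\limsup_{\substack{z\to\zeta\\ z\in\Omega(\zeta)}}\mu\big(I(z,\zeta)\big)\,\|k^b_z\|_b^2<\infty.
\end{equation}
Then every $f\in\hb$ has a limit in $\Omega(\zeta)$ at $\mu$-almost every $\zeta\in G$, and some $f\in\hb$ is unbounded in $\Omega(\zeta)$ at $\mu$-almost every $\zeta\notin G$.
\end{enumerate}
\end{mainthm}

For $\mu=\delta_\zeta$ we have $N(z,\zeta)=\|k^b_z\|_b^2$, in agreement with Theorem \ref{T:LM}. For a Clark measure of $b$ we have $\Cb=\T$, and we obtain the sharp tangential form of Poltoratski's theorem.

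For $\mu=m$ we again have $\Cb=\T$. Moreover, $m(I(z,\zeta))$ is comparable to $|\zeta-z|$ when $|\zeta-z|\ge2(1-|z|)$, while $|\zeta-z|\,\|k^b_z\|_b^2\le2$ for all other $z$. So the Nagel-Rudin-Shapiro condition turns out to govern every $\hb$.

\begin{cor}\label{C:Leb}
All functions in $\hb$ have limits in $\zeta\Omega_\rho$ for $m$-almost every $\zeta$ if and only if, for $m$-almost every $\zeta$,
\[ \sup_{z\in\zeta\Omega_\rho}|\zeta-z|\,\frac{1-|b(z)|^2}{1-|z|^2}<\infty. \]
\end{cor}

\subsection{Two applications, and failure of a non-tangential criterion.}

The first application gives the exact condition on the moduli of the zeros for tangential convergence in model spaces.

\begin{mainthm}\label{T:C}
Let $\rho(x)=x^\gamma$ with $\gamma>1$, and let $0<r_n<1$ satisfy $\sum_n(1-r_n)<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item Whenever $b$ is a Blaschke product with zeros of moduli $r_n$, every $f\in\hb$ has a limit in $\zeta\Omega_\rho$ for $m$-almost every $\zeta$.
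\item $\sum_n(1-r_n)^{1/(2\gamma-1)}<\infty$.
\end{enumerate}
\end{mainthm}

Theorem \ref{T:LM} alone cannot give this. If $\sum_n(1-r_n)^{1/(2\gamma)}=\infty$, the zeros can be placed so that its conditions fail at every point of $\T$ (see Section \ref{S:CD}).

One might hope to replace \eqref{E:Wiener} by boundedness of $R$ in non-tangential regions, as is possible for a point mass. The second application rules this out. Let $0<\alpha<1$. Let $\mu$ be a probability measure with support $E\subset\T$ such that $\mu(\{t:|t-\zeta|<r\})$ is comparable to $r^\alpha$, uniformly for $\zeta\in E$ and $0<r\le1$. The usual Cantor measure is an example. Write $d(z)=\operatorname{dist}(z,E)$.

\begin{mainthm}\label{T:D}
Let $\omega>0$ be non-decreasing on $(0,\infty)$, with $\omega(s)s^{-\alpha/2}$ non-increasing. Let $b$ be outer, with $-\log|b|=d^{1-\alpha}\omega(d)$ on $\T\setminus E$. Then $R(z)$ is comparable to $\omega(1-|z|)$ in every non-tangential region with vertex in $E$. All functions in $\hb$ have non-tangential limits $\mu$-almost everywhere if and only if
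\[ \int_0^1\frac{\omega(s)}{s}\,ds<\infty. \]
If the integral diverges, some $f\in\hb$ is radially unbounded $\mu$-almost everywhere.
\end{mainthm}

For $\omega\equiv1$, the kernels of $\hb$ and $\mathcal H(c)$ have comparable norms in all non-tangential regions with vertex in $E$. Yet convergence $\mu$-almost everywhere holds in $\mathcal H(c)$ and fails in $\hb$.

Unlike \cite{LM26}, this article does not treat derivatives.

\begin{question*}
For $n\ge1$, for which $b$ and $\mu$ does $f^{(n)}$ have non-tangential limits $\mu$-almost everywhere for every $f\in\hb$?
\end{question*}

\section{Proof of Theorem A}\label{S:A}

Each $f\in\hb$ has a companion function $g$ such that $f$ is close to $b\conj g$ wherever $|b|$ is close to $1$. Consequently the analytic expression $fg/b$ imitates $|f|^2$. We multiply it by the Herglotz transform of $\mu$ and take the real part. The result is a harmonic function which imitates $|f|^2P\mu$, with an error governed by $R$. Following this function along conditioned Brownian paths proves part (i). For part (ii) we apply the same comparison of $f$ with $b\conj g$ to one special function.

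We write $k_z=k^b_z$ and $\eta(z)=1-|b(z)|^2$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to constants. The lemmas stated next are proved in Section \ref{S:aux}.

\subsection{Auxiliary results.}

Put $\Delta=(1-|b|^2)^{1/2}$ on $\T$. We call $(f,f_1,g)\in H^2\times L^2(m)\times H^2$ a \emph{triple} if
\[ \conj g=\conj bf+\Delta f_1\quad\text{a.e. on }\T \]
and $f_1=0$ a.e.\ on $\{\Delta=0\}$. To a triple we attach
\[ \Phi=(|f|^2+|f_1|^2)^{1/2},\qquad U=P(\Phi^2m). \]
If $(f,f_1,g)$ is a triple and $\lambda\in\mathbb C$, then so is $(f+\lambda,f_1,g+\conj\lambda b)$.

Recall that $Q_z(w)=(b(w)-b(z))/(w-z)$ belongs to $\hb$ for $z\in\D$ \cite[Chapter II]{Sar94}. The first lemma is the Sz.-Nagy--Foias description of $\hb$; compare \cite{AM19}.

\begin{lem}\label{L:model}
Every $f\in\hb$ belongs to a triple $(f,f_1,g)$ with $g(z)=z\ip{Q_z}{f}_b$.
\end{lem}

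For $z\in\D$, define a function on $\T$ by $\psi_z=(|b-b(z)|^2+\Delta^2)^{1/2}$. Since $\psi_z^2=1-2\Re(b(z)\conj b)+|b(z)|^2$, we have
\begin{equation}\label{E:psi}
\int\psi_z^2P_z\,dm=\eta(z),\qquad\int\frac{\psi_z(t)^2}{|t-z|^2}\,dm(t)=\|k_z\|_b^2.
\end{equation}
Let $B(z)$ be the closed hyperbolic disk of radius $1$ centered at $z$.

\begin{lem}\label{L:est}
For every triple and all $z,w\in\D$,
\begin{align}
|f(z)-b(z)\conj{g(z)}|^2&\le\eta(z)U(z),\label{E:conj}\\
|f(z)-f(w)|&\le|z-w|\int\frac{\Phi(t)\psi_z(t)}{|t-z|\,|t-w|}\,dm(t).\label{E:diff}
\end{align}
In particular, $|f(z)-f(w)|^2\lesssim\eta(z)U(z)$ for $w\in B(z)$.
\end{lem}

Fix $z_0\in\D$, with $b(z_0)\ne0$ unless $b\equiv0$. For a non-zero finite positive measure $\nu$ on $\T$, let $\Prob^\nu$ be the law of Brownian motion $(Z_s)_{0\le s<\tau}$ started at $z_0$ and conditioned, in the sense of Doob, by the harmonic function $P\nu$. Write $\Prob^\zeta$ for $\Prob^{\delta_\zeta}$. Under $\Prob^\zeta$, the path tends to $\zeta$ as $s\uparrow\tau$. The measure $\Prob^\nu$ is the average of the $\Prob^\zeta$ with respect to $P_{z_0}(\zeta)\,d\nu(\zeta)/P\nu(z_0)$. Thus an event is $\Prob^\nu$-almost sure exactly when it is $\Prob^\zeta$-almost sure for $\nu$-almost every $\zeta$. We need three classical facts, for which the general reference is \cite{Doo84}.

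\begin{enumerate}[(P1)]
\item Let $u$ be real and harmonic in $\D$ outside a discrete set which does not contain $z_0$. The path almost surely avoids that set, and $(u/P\nu)(Z_s)$ is a continuous local martingale on $[0,\tau)$ under $\Prob^\nu$. Hence it has a finite limit as $s\uparrow\tau$, almost surely on the event that it is bounded from below.
\item Let $u=P\sigma$ with $\sigma\ge0$. Then
\[ \Prob^\nu\Big(\sup_s\frac{u}{P\nu}(Z_s)\ge\lambda\Big)\le\frac{u(z_0)}{\lambda P\nu(z_0)},\qquad\lambda>0. \]
For $\nu$-almost every $\zeta$, $(u/P\nu)(Z_s)$ tends $\Prob^\zeta$-almost surely to the Radon-Nikodym derivative $\frac{d\sigma}{d\nu}(\zeta)$. This is the Fatou-Na\"im-Doob theorem.
\item If $V\subset\D$ is a Borel set and $\int_V|\zeta-z|^{-2}dA(z)=\infty$, then $V$ is not minimally thin at $\zeta$. That is, $\Prob^\zeta$-almost every path visits $V$ at times arbitrarily close to $\tau$. This is Beurling's theorem \cite{Beu65}; see \cite[Theorem 1.1]{KSV} for this formulation.
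\end{enumerate}

Call a continuous function $v\ge0$ on $\D$ a \emph{Harnack function} if $v(w)\lesssim v(z)$ for $w\in B(z)$. By the Harnack and Schwarz-Pick inequalities, $R$ and $\eta U$ are Harnack functions.

\begin{lem}\label{L:paths}
Let $v$ be a Harnack function and $\zeta\in\T$.
\begin{enumerate}[(a)]
\item $v(Z_s)$ is $\Prob^\zeta$-almost surely bounded if and only if $\int_{\{v>C\}}|\zeta-z|^{-2}dA(z)<\infty$ for some $C$.
\item If $z_n\to\zeta$ non-tangentially, then $\Prob^\zeta$-almost surely there are $n_j\to\infty$ and $s_j\uparrow\tau$ with $Z_{s_j}\in B(z_{n_j})$.
\item If $v(Z_s)\to0$ $\Prob^\zeta$-almost surely, then $v$ has non-tangential limit $0$ at $\zeta$.
\end{enumerate}
\end{lem}

For the divergence statements we use the following theorem \cite{Nik70}, \cite{Mau74}; see also \cite[Chapter VI]{GR85}.

\begin{thm}[\textbf{Nikishin, Maurey}]\label{T:NM}
Let $T$ be a sublinear map from a Hilbert space into the measurable functions on a finite measure space $(F,\mu)$, and assume that $T$ is continuous in measure. Then $F$ is, up to a null set, a countable union of sets $E$ for which
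\[ \mu(\{\zeta\in E:|Tf(\zeta)|>\lambda\})\le C_E\|f\|^2/\lambda^2\quad\text{for all $f$ and }\lambda>0. \]
If $T$ is linear, the sets can be chosen so that $\int_E|Tf|^2d\mu\le C_E\|f\|^2$.
\end{thm}

The last lemma combines it with a dichotomy of the kind introduced by Saks \cite{Sak33}.

\begin{lem}\label{L:Saks}
Let $\Omega(\zeta)$ be either the family of radii or a symmetric family of regions, and put $f^*(\zeta)=\sup_{z\in\Omega(\zeta)}|f(z)|$. There are a Borel set $F\subset\T$ and a function $h\in\hb$ such that $h^*=\infty$ $\mu$-almost everywhere outside $F$, while $F$ is, up to a $\mu$-null set, a countable union of sets $E$ satisfying
\begin{equation}\label{E:weak}
\mu(\{\zeta\in E:f^*(\zeta)>\lambda\})\le C_E\|f\|_b^2/\lambda^2,\qquad f\in\hb,\ \lambda>0.
\end{equation}
\end{lem}

\subsection{Convergence on $\Cb$.}\label{S:conv}

Let $f\in\hb$. Write $\mu=\mu_a+\mu_s$ for the Lebesgue decomposition. Fatou's theorem takes care of $\mu_a$, so we may assume $\mu_s(\Cb)>0$. Put
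\[ D=P\mu,\qquad H=2K\mu-1. \]
Then $\Re H=D\le|H|\le2|K\mu|$, and \eqref{E:R} gives
\begin{equation}\label{E:HR}
\eta D\le\frac{\eta|H|^2}{D}\le4R.
\end{equation}

Let $(f,f_1,g)$ be any triple. In the next two paragraphs, statements about $Z_s$ hold $\Prob^\zeta$-almost surely for $\mu_s$-almost every $\zeta\in\Cb$. By Lemma \ref{L:paths}(a), $R(Z_s)$ is bounded. The functions $1$ and $U$ are Poisson integrals of absolutely continuous measures, so (P2) shows that $1/D$ and $U/D$ tend to $0$ along the path. Put $e=f-b\conj g$ and $\varepsilon=|eH|/D$. By \eqref{E:conj} and \eqref{E:HR},
\begin{equation}\label{E:small}
\eta\le\frac{4R}{D}\to0,\qquad\eta U\le\frac{4RU}{D}\to0,\qquad\varepsilon^2\le\frac{4RU}{D}\to0
\end{equation}
along the path. In particular $|b(Z_s)|\to1$, so $b\not\equiv0$.

The function $\Re(fgH/b)$ is harmonic outside the zero set of $b$. Define
\[ X=\frac{\Re(fgH/b)}{D}. \]
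Since $\conj bg=\conj f-\conj e$, we have $fg/b=(|f|^2-f\conj e)/|b|^2$. Therefore
\begin{equation}\label{E:key}
\big|\,|b|^2X-|f|^2\,\big|\le\varepsilon|f|.
\end{equation}
It follows that $|b|^2X\ge-\varepsilon^2/4$, so $X(Z_s)$ is bounded from below. By (P1), it has a finite limit. Now \eqref{E:key} shows first that $f(Z_s)$ is bounded, and then that $|f(Z_s)|^2$ converges. Apply this to the triples $(f+\lambda,f_1,g+\conj\lambda b)$ with $\lambda=0,1,i$, where $(f,f_1,g)$ is given by Lemma \ref{L:model}. We conclude that $f(Z_s)$ itself has a finite limit $L$, which a priori depends on the path.

It remains to pass to non-tangential limits. Fix a point $\zeta$ at which the preceding conclusions hold almost surely. By \eqref{E:small} and Lemma \ref{L:paths}(c),
\begin{equation}\label{E:etaU}
\eta(z)U(z)\to0\quad\text{as }z\to\zeta\text{ non-tangentially.}
\end{equation}
Let $z_n\to\zeta$ non-tangentially. By \eqref{E:etaU} and Lemma \ref{L:est}, the oscillation of $f$ on $B(z_n)$ tends to $0$. By Lemma \ref{L:paths}(b), almost surely some subsequence of $(f(z_n))_n$ tends to $L$. Thus $|f|$ cannot tend to infinity along a non-tangential sequence, and $f$ cannot have different limits along two such sequences. This proves part (i).

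\subsection{Divergence outside $\Cb$.}

Apply Lemma \ref{L:Saks} to the radii. To prove part (ii), it suffices to show that $\mu$-almost every point of $F$ lies in $\Cb$. We do so for one set $E$ satisfying \eqref{E:weak}, and write $\nu=\mu|_E$.

\smallskip
\emph{Step 1. A boundary value operator.}
By \eqref{E:weak}, $\|f^*\|_{L^1(\nu)}\lesssim\|f\|_b$. The functions $t\mapsto f(rt)$ are dominated by $f^*$, so they form a relatively weakly compact subset of $L^1(\nu)$. Since $\hb$ is separable, a diagonal argument gives $r_n\uparrow1$ such that $f(r_n\,\cdot)$ has a weak limit $Jf$ in $L^1(\nu)$ for every $f\in\hb$. We may also assume that $b(r_n\,\cdot)$ has a weak-star limit $\beta$ in $L^\infty(\nu)$. Then $|\beta|\le1$, the operator $J$ is linear and bounded, and
\[ Jk_z(t)=\frac{1-\conj{b(z)}\beta(t)}{1-\conj zt},\qquad JQ_z(t)=\frac{\beta(t)-b(z)}{t-z}. \]
By Theorem \ref{T:NM}, after splitting $E$ into countably many pieces, we may assume that $\nu\neq0$ and that $J:\hb\to L^2(\nu)$ is bounded. Since $|\beta|\le1$, we have $|\beta-b(z)|\le|1-\conj{b(z)}\beta|$. Hence
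\begin{equation}\label{E:test}
\int|\beta-b(z)|^2P_z\,d\nu\le(1-|z|^2)\|Jk_z\|_{L^2(\nu)}^2\le\|J\|^2\eta(z).
\end{equation}

\smallskip
\emph{Step 2. The Julia quotient relative to $\nu$.}
Let $f=J^*1\in\hb$, and take the triple given by Lemma \ref{L:model}. Write $\kappa(t)=1/(1-z\conj t)$, so that $\conj zt/(1-\conj zt)=P_z(t)-\kappa(t)$. From $f(z)=\ip{1}{Jk_z}_{L^2(\nu)}$ and $g(z)=z\ip{JQ_z}{1}_{L^2(\nu)}$ we get
\[ f(z)=\int(1-b(z)\conj\beta)\,\kappa\,d\nu,\qquad\conj{g(z)}=\int(\conj\beta-\conj{b(z)})(P_z-\kappa)\,d\nu. \]
In the combination $f-b\conj g$, the terms containing $\conj\beta\kappa$ cancel:
\[ f(z)-b(z)\conj{g(z)}=\eta(z)K\nu(z)-b(z)\int(\conj\beta-\conj{b(z)})P_z\,d\nu. \]
Estimate the left side by \eqref{E:conj}, and the last integral by the Cauchy-Schwarz inequality and \eqref{E:test}. This gives $\eta|K\nu|\le(\eta U)^{1/2}+\|J\|(\eta P\nu)^{1/2}$, whence
\begin{equation}\label{E:nu}
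\frac{\eta|K\nu|^2}{P\nu}\le2\|J\|^2+\frac{2U}{P\nu}.
\end{equation}
By (P2), the right side is bounded along $\Prob^\nu$-almost every path.

\smallskip
\emph{Step 3. From $\nu$ to $\mu$.}
Put $K_1=K\nu$ and $K_2=K(\mu-\nu)$. We claim that $K_2/K_1$ is bounded along $\Prob^\nu$-almost every path. This is a variant of Poltoratski's theorem, and our argument is in the spirit of the proof by Jak\v si\'c and Last \cite{JL04}.

Both functions have non-negative real part, and $\Re K_1\ge P\nu/2$. For $x>0$, let $\phi_x=xK_2/(K_1+xK_2)$. A direct computation gives
\[ \frac{xK_1K_2}{K_1+xK_2}=|\phi_x|^2K_1+|1-\phi_x|^2xK_2. \]
So the real part $u_x$ of this analytic function satisfies $u_x\ge|\phi_x|^2P\nu/2$. By (P2),
\[ \Prob^\nu\Big(\sup_s|\phi_x(Z_s)|\ge\tfrac12\Big)\le\frac{8u_x(z_0)}{P\nu(z_0)}, \]
and the right side tends to $0$ as $x\to0$. Since $|\phi_x|<1/2$ implies $x|K_2|\le|K_1|$, the claim follows.

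Finally, $P\mu\ge P\nu$, so
\[ R\le\Big|1+\frac{K_2}{K_1}\Big|^2\,\frac{\eta|K\nu|^2}{P\nu}. \]
By the claim and \eqref{E:nu}, $R$ is bounded along $\Prob^\nu$-almost every path. By Lemma \ref{L:paths}(a), $\nu$-almost every point lies in $\Cb$. This proves part (ii).

\subsection{Proofs of the auxiliary lemmas.}\label{S:aux}

\begin{proof}[Proof of Lemma \ref{L:model}]
For $f=k_w$, put
\[ f_1(t)=-\frac{\conj{b(w)}\Delta(t)}{1-\conj wt},\qquad g(z)=z\,\frac{b(z)-b(w)}{z-w}=z\ip{Q_z}{k_w}_b. \]
On $\T$ we have $\conj bf+\Delta f_1=(\conj b-\conj{b(w)})/(1-\conj wt)=\conj g$, so this is a triple. The inner product in $L^2(m)\oplus L^2(m)$ of the pairs $(f,f_1)$ belonging to two points $w$ and $w'$ equals
\[ \int\frac{1-\conj{b(w)}b-b(w')\conj b+\conj{b(w)}b(w')}{(1-\conj wt)(1-w'\conj t)}\,dm(t)=k_w(w'). \]
Thus $f\mapsto(f,f_1)$ extends to a linear isometry on $\hb$. Since $|g|\le\Phi$ on $\T$, the map $f\mapsto g$ extends to a bounded conjugate-linear map into $H^2$. All required properties pass to limits of linear combinations of kernels.
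\end{proof}

\begin{proof}[Proof of Lemma \ref{L:est}]
On $\T$ we have $f-b(z)\conj g=(1-b(z)\conj b)f-b(z)\Delta f_1$, and also $|1-b(z)\conj b|^2+|b(z)|^2\Delta^2=\psi_z^2$. Hence
\begin{equation}\label{E:pointwise}
|f-b(z)\conj g|\le\Phi\psi_z\quad\text{a.e. on }\T.
\end{equation}
The Poisson integral of $f-b(z)\conj g$ at $z$ is $f(z)-b(z)\conj{g(z)}$. So \eqref{E:conj} follows from \eqref{E:pointwise}, \eqref{E:psi} and the Cauchy-Schwarz inequality.

Next, $\int\conj g\,(1-w\conj t)^{-1}dm=\conj{g(0)}$ does not depend on $w$. Therefore
\[ f(z)-f(w)=\int\big(f-b(z)\conj g\big)\Big(\frac1{1-z\conj t}-\frac1{1-w\conj t}\Big)dm(t), \]
and \eqref{E:pointwise} gives \eqref{E:diff}. By the Cauchy-Schwarz inequality and \eqref{E:psi},
\[ |f(z)-f(w)|^2\le\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)}\,\eta(z)U(w), \]
which yields the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:paths}]
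(a) If the integral diverges for every $C$, then (P3) shows that $v(Z_s)$ is almost surely unbounded. Suppose that it converges for some $C$. Choose $C'$ so that $v(a)>C'$ implies $B(a)\subset\{v>C\}$. Let $(a_n)_n$ be a maximal subset of $\{v>C'\}$ whose points have mutual hyperbolic distances at least $1$. The disks $B(a_n)$ cover $\{v>C'\}$ and have bounded overlap, so
\[ \sum_n\frac{(1-|a_n|)^2}{|\zeta-a_n|^2}\lesssim\int_{\{v>C\}}\frac{dA(z)}{|\zeta-z|^2}<\infty. \]
Ordinary Brownian motion from $z_0$ hits $B(a)$ before $\T$ with probability $\lesssim1-|a|$. By Harnack's inequality, the $\Prob^\zeta$-probability of hitting $B(a)$ is therefore $\lesssim(1-|a|)P_a(\zeta)$. By the Borel-Cantelli lemma, the path almost surely meets only finitely many of the disks $B(a_n)$. Thus $v(Z_s)$ is bounded.

(b) Pass to a subsequence for which the disks $B(z_n)$ are disjoint. On each of them the integral of $|\zeta-z|^{-2}$ is bounded from below. Now apply (P3) to their union, and recall that $Z_s\to\zeta$.

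(c) Suppose that $v(z_n)\ge\delta>0$ along a non-tangential sequence. Then $v\gtrsim\delta$ on the disks $B(z_n)$, and (b) gives a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Saks}]
The function $(f,\zeta)\mapsto f^*(\zeta)$ is lower semicontinuous. Choose unit vectors $f_n\in\hb$ for which the set $Y=\bigcup_n\{f_n^*=\infty\}$ has the largest possible $\mu$-measure, and put $F=\T\setminus Y$. Then $f^*<\infty$ $\mu$-almost everywhere on $F$, for every $f\in\hb$. Restricting the supremum defining $f^*$ to $|z|\le r$ gives continuous sublinear maps which increase to $f\mapsto f^*$. By Banach's continuity principle, $f\mapsto f^*$ is continuous in measure on $F$. So \eqref{E:weak} follows from Theorem \ref{T:NM}.

Let $h=\sum_n2^{-n}\xi_nf_n$, where the $\xi_n$ are independent and uniformly distributed on $[0,1]$. For $\zeta\in Y$, the linear subspace $\{f:f^*(\zeta)<\infty\}$ omits some $f_n$. With the other coefficients fixed, at most one value of $\xi_n$ puts $h$ in this subspace. Hence $h^*(\zeta)=\infty$ almost surely. By Fubini's theorem, for some choice of the coefficients this holds $\mu$-almost everywhere on $Y$.
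\end{proof}

\section{Proof of Theorem B}

We use the one-dimensional differentiation theorem. If $\sigma$ is a finite positive measure on $\T$, then for $\mu$-almost every $\zeta$ we have $\sigma(I)/\mu(I)\to\frac{d\sigma}{d\mu}(\zeta)$ as non-degenerate closed arcs $I\ni\zeta$ shrink to $\zeta$. No doubling assumption is needed, and the arcs need not be centered at $\zeta$.

\subsection{Comparison with a point on the radius.}

\begin{lem}\label{L:tang}
Let $\zeta\in\T$ and $z\in\D$, with $\delta=|\zeta-z|<1$. Put $w=(1-\delta)\zeta$ and $I=I(z,\zeta)$. For every triple,
\begin{multline}\label{E:tang}
|f(z)-f(w)|\le2\|k_z\|_b\Big(\int_I\Phi^2\,dm\Big)^{1/2}\\
+6\big(1+2\delta^{1/2}\|k_z\|_b\big)\big(\eta(w)U(w)\big)^{1/2}.
\end{multline}
\end{lem}

\begin{proof}
We split the integral in \eqref{E:diff}. Note that $|z-w|\le2\delta$, and that $|t-w|\ge\delta$ on $\T$. By the Cauchy-Schwarz inequality and \eqref{E:psi}, the contribution of $I$ is at most the first term in \eqref{E:tang}.

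For $t\notin I$ we have $|t-z|>\delta$, and so $|t-w|\le3|t-z|$. Moreover, $\psi_z\le\psi_w+|b(z)-b(w)|$ and $\delta\le1-|w|^2$. Hence the contribution of $\T\setminus I$ is at most
\[ 6\int\Phi\,\big(\psi_w+|b(z)-b(w)|\big)P_w\,dm\le6U(w)^{1/2}\big(\eta(w)^{1/2}+|b(z)-b(w)|\big). \]
Finally, the Schwarz-Pick inequality gives
\[ |b(z)-b(w)|\le|z-w|\,|k_w(z)|\le2\delta\|k_z\|_b\|k_w\|_b\le2\delta^{1/2}\|k_z\|_b\,\eta(w)^{1/2}. \qedhere \]
\end{proof}

\subsection{Convergence.}

We prove part (i). Let $f\in\hb$, and take the triple given by Lemma \ref{L:model}. By Theorem \ref{T:A}, we may assume that $f$ has a non-tangential limit $f(\zeta)$ at the point $\zeta\in\Cb$. Let $z\to\zeta$ with $N(z,\zeta)\le C$, and keep the notation of Lemma \ref{L:tang}. The points with $\delta<2(1-|z|)$ form a non-tangential region, so we may assume that $\delta\ge2(1-|z|)$. Then $m(I)\asymp\delta$.

\smallskip
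\emph{The singular part.} For $\mu_s$-almost every $\zeta$, the differentiation theorem gives $\int_I(1+\Phi^2)\,dm=o(\mu(I))$. Since $\mu(I)\|k_z\|_b^2\le C$, both $\|k_z\|_b^2\int_I\Phi^2dm$ and $\delta\|k_z\|_b^2$ tend to $0$. By \eqref{E:etaU}, also $\eta(w)U(w)\to0$. Thus \eqref{E:tang} shows that $f(z)-f(w)\to0$.

\smallskip
\emph{The absolutely continuous part.} For $\mu_a$-almost every $\zeta$, the ratio $\mu(I)/m(I)$ has a positive limit, so $\delta\|k_z\|_b^2$ remains bounded. We may also assume that $\zeta$ is a Lebesgue point, in the $L^2$ sense, of $f$, $f_1$ and $\Delta$.

Suppose first that $\Delta(\zeta)=0$. Then we may assume $f_1(\zeta)=0$. We apply Lemma \ref{L:tang} to the triple $(f-f(\zeta),f_1,g-\conj{f(\zeta)}b)$. For this triple, $\int_I\Phi^2dm=o(\delta)$ and $U(w)\to0$. So again $f(z)-f(w)\to0$.

Suppose instead that $\Delta(\zeta)>0$. We show that the approach is in fact non-tangential. Let $0<\varepsilon<1$, and assume that $1-|z|\le\varepsilon\delta$ along a sequence. The arc $I'=\{t\in\T:|t-z|\le2\varepsilon\delta\}$ has length comparable to $\varepsilon\delta$, and it lies within distance $3\delta$ of $\zeta$. By \eqref{E:psi} and the inequality $\psi_z\ge\Delta$,
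\[ \delta\|k_z\|_b^2\ge\frac{1}{4\varepsilon^2\delta}\int_{I'}\Delta^2\,dm\gtrsim\frac{\Delta(\zeta)^2}{\varepsilon}-o(1), \]
with an absolute implied constant. For small $\varepsilon$ this contradicts the bound on $\delta\|k_z\|_b^2$. Hence $f(z)\to f(\zeta)$ in this case too.

This proves part (i), and with it the convergence statement in part (ii).

\subsection{Divergence.}

Apply Lemma \ref{L:Saks} to the family $\Omega(\zeta)$. It suffices to prove that $\mu$-almost every point of $F$ lies in $G$. The region $\Omega(\zeta)$ contains the radius, so every $f\in\hb$ is radially bounded $\mu$-almost everywhere on $F$. By Theorem \ref{T:A}(ii), $\mu$-almost every point of $F$ lies in $\Cb$.

Let $E$ satisfy \eqref{E:weak}, and let $z\in\Omega(\zeta)$. By the symmetry of the regions, $z\in\Omega(t)$ for every $t\in I(z,\zeta)$. Therefore $k_z^*\ge k_z(z)=\|k_z\|_b^2$ on that arc. Taking $f=k_z$ and $\lambda=\|k_z\|_b^2/2$ in \eqref{E:weak}, we obtain
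\[ \mu\big(E\cap I(z,\zeta)\big)\,\|k_z\|_b^2\le4C_E. \]
For $\mu$-almost every $\zeta\in E$, we have $\mu(I)\le2\mu(E\cap I)$ for all sufficiently short closed arcs $I\ni\zeta$. So \eqref{E:N} holds at these points, and the proof is complete.

\section{Proof of Theorems C and D}\label{S:CD}

\begin{proof}[Proof of Theorem \ref{T:C}]
Put $y_n=1-r_n$ and $p=2\gamma-1$, so that $p>\gamma>1$. Let $a_n$ be the zeros of $b$. The kernel identity for a single Blaschke factor gives
\begin{equation}\label{E:Bl}
\sup_n\frac{y_n}{|1-\conj{a_n}z|^2}\le\|k_z\|_b^2\le2\sum_n\frac{y_n}{|1-\conj{a_n}z|^2}.
\end{equation}

Assume (ii). Let $z\in\zeta\Omega_\rho$ and $\delta=|\zeta-z|$. Then $\delta^\gamma\lesssim1-|z|\le|1-\conj{a_n}z|$. If $|1-\conj{a_n}z|\ge|\zeta-a_n|/2$, then
\[ \frac{\delta}{|1-\conj{a_n}z|^2}\lesssim|1-\conj{a_n}z|^{1/\gamma-2}\lesssim|\zeta-a_n|^{-p}, \]
because $0<2-1/\gamma\le p$. Otherwise $\delta\ge|\zeta-a_n|/2$, and the left side is $\lesssim\delta^{-p}\lesssim|\zeta-a_n|^{-p}$. By \eqref{E:Bl},
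\[ \sup_{z\in\zeta\Omega_\rho}|\zeta-z|\,\|k_z\|_b^2\lesssim\sum_n\frac{y_n}{|\zeta-a_n|^p}. \]
The set $\{\zeta:|\zeta-a_n|<y_n^{1/p}\}$ has measure $\lesssim y_n^{1/p}$. The integral of the $n$th term over its complement is also $\lesssim y_n^{1/p}$. By the Borel-Cantelli lemma, the series converges almost everywhere. Now (i) follows from Corollary \ref{C:Leb}.

Assume that (ii) fails. Choose positive $\varepsilon_n\to0$ such that the numbers $s_n=\varepsilon_ny_n^{1/p}$ have infinite sum. Since $p>\gamma$, we can increase $\varepsilon_n$, keeping $\varepsilon_n\to0$, so that $s_n^\gamma\ge y_n$. Lay arcs $I_n$ of length $s_n$ end to end around the circle. Every $\zeta\in\T$ belongs to infinitely many of them.

For large $n$, choose $t_n\in\T$ whose angular distance to each point of $I_n$ is between $s_n$ and $2s_n$, and put
\[ a_n=r_nt_n,\qquad z_n=\big(1-(3s_n)^\gamma\big)t_n. \]
The remaining finitely many zeros are placed arbitrarily. If $\zeta\in I_n$, then $z_n\in\zeta\Omega_\rho$ and $|\zeta-z_n|\gtrsim s_n$. Also $|1-\conj{a_n}z_n|\lesssim s_n^\gamma$. By \eqref{E:Bl},
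\[ |\zeta-z_n|\,\|k_{z_n}\|_b^2\gtrsim y_ns_n^{1-2\gamma}=\varepsilon_n^{-p}\to\infty. \]
Thus (i) fails, by Corollary \ref{C:Leb}.
\end{proof}

If $\sum_ny_n^{1/(2\gamma)}=\infty$, the same construction with $p=2\gamma$ gives $\|k_{z_n}\|_b\to\infty$. This proves the remark made after Theorem \ref{T:C}.

\begin{proof}[Proof of Theorem \ref{T:D}]
Write $d=d(z)$. Summing over dyadic annuli around $z$, and using $\alpha<1$, we get
\begin{equation}\label{E:reg}
\int\frac{d\mu(t)}{|t-z|^2}\asymp d^{\alpha-2},\qquad|K\mu(z)|\lesssim d^{\alpha-1},\qquad z\in\conj\D\setminus E.
\end{equation}
We also use the standard fact that such a set $E$ is porous: each arc of length $r$ contains a subarc of length $\gtrsim r$ at distance $\gtrsim r$ from $E$.

Let $\theta(s)=s^{1-\alpha}\omega(s)$. We claim that $-\log|b(z)|\asymp\theta(d)$. Since $d\ge1-|z|$, the hypotheses on $\omega$ give
\[ \theta(d(t))\le\theta(d)\Big(1+\frac{|t-z|}{1-|z|}\Big)^{1-\alpha/2},\qquad t\in\T. \]
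Integrating against $P_z$ proves the upper bound. For the lower bound, consider the arc $\{t:|t-z|\le2(1-|z|)\}$. If $d\ge4(1-|z|)$, then $d(t)\ge d/2$ on this arc. Otherwise, by porosity, $d(t)\gtrsim d$ on a subarc of comparable length. In either case the claim follows.

Thus $\eta\asymp\theta(d)$, and \eqref{E:R} and \eqref{E:reg} give
\begin{equation}\label{E:Rex}
R(z)\asymp\frac{d\,\omega(d)}{1-|z|}\,\big(d^{1-\alpha}|K\mu(z)|\big)^2.
\end{equation}
In a non-tangential region with vertex in $E$, we have $d\asymp1-|z|$ and $|K\mu|\ge P\mu/2\gtrsim d^{\alpha-1}$. Hence $R(z)\asymp\omega(1-|z|)$ there.

Fix $\zeta\in E$. By \eqref{E:reg} and \eqref{E:Rex}, the inequality $R(z)>1$ forces
\[ 1-|z|\lesssim|\zeta-z|\,\omega(|\zeta-z|). \]
So the part of $\{R>1\}$ on which $|\zeta-z|\asymp2^{-n}$ contributes $\lesssim\omega(2^{-n})$ to the integral in \eqref{E:Wiener}. If $\int_0^1\omega(s)\,ds/s<\infty$, it follows that $E\subset\Cb$.

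Suppose now that this integral diverges. For small $r$, porosity gives an arc $I\subset\{t:r\le|t-\zeta|\le2r\}$ of length $\asymp r$ on which $d\asymp r$. On this arc,
\[ \frac{\partial}{\partial x}\Im K\mu(e^{ix})=-\int\frac{d\mu(t)}{|t-e^{ix}|^2}, \]
which is negative and of size $r^{\alpha-2}$. Hence $|K\mu|\gtrsim r^{\alpha-1}$ on one of the two outer thirds of $I$, say $I'$. By \eqref{E:reg}, $|(K\mu)'|\lesssim d^{\alpha-2}$. So the same lower bound holds when $z/|z|\in I'$ and $1-|z|$ is at most a small fixed multiple of $r$.

By \eqref{E:Rex}, for each $C$ there is $\varepsilon>0$, independent of $r$, such that
\[ \{z\in\D:z/|z|\in I',\ 1-|z|\le\varepsilon r\omega(r)\}\subset\{R>C\}. \]
This set contributes $\gtrsim\varepsilon\omega(r)$ to the integral in \eqref{E:Wiener}. The sets corresponding to $r=4^{-n}$ are disjoint, and $\sum_n\omega(4^{-n})=\infty$. Therefore $\zeta\notin\Cb$, and so $E\cap\Cb=\varnothing$.

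In both cases, Theorem \ref{T:A} completes the proof.
\end{proof}

\begin{thebibliography}{LSSUW}

\bibitem[AC70]{AC70} P.~R. Ahern and D.~N. Clark, \emph{Radial limits and invariant subspaces}, Amer. J. Math. 92 (1970), 332--342.

\bibitem[Ale95]{Ale95} A.~B. Aleksandrov, \emph{On the existence of nontangential boundary values of pseudocontinuable functions}, Zap. Nauchn. Sem. POMI 222 (1995), 5--17; J. Math. Sci. 87 (1997), 3781--3787.

\bibitem[AM19]{AM19} A.~Aleman and B.~Malman, \emph{Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal. 277 (2019), 157--199.

\bibitem[ARS07]{ARS07} A.~Aleman, S.~Richter and C.~Sundberg, \emph{Analytic contractions, nontangential limits, and the index of invariant subspaces}, Trans. Amer. Math. Soc. 359 (2007), 3369--3407.

\bibitem[Beu65]{Beu65} A.~Beurling, \emph{A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I 372 (1965).

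\bibitem[DLM25]{DLM25} Y.~Duan, Y.~Li and J.~Mashreghi, \emph{Reproducing kernel functions and boundary limits in model spaces}, Pacific J. Math. 337 (2025), no.~2.

\bibitem[Doo84]{Doo84} J.~L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, 1984.

\bibitem[FM08]{FM08} E.~Fricain and J.~Mashreghi, \emph{Boundary behavior of functions in the de Branges-Rovnyak spaces}, Complex Anal. Oper. Theory 2 (2008), 87--97.

\bibitem[GR85]{GR85} J.~Garc\'ia-Cuerva and J.~L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem[JL04]{JL04} V.~Jak\v si\'c and Y.~Last, \emph{A new proof of Poltoratskii's theorem}, J. Funct. Anal. 215 (2004), 103--110.

\bibitem[KSV]{KSV} P.~Kim, R.~Song and Z.~Vondra\v cek, \emph{Minimal thinness for subordinate Brownian motion in half-space}, arXiv:1010.0662.

\bibitem[Lit27]{Lit27} J.~E. Littlewood, \emph{On a theorem of Fatou}, J. London Math. Soc. 2 (1927), 172--176.

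\bibitem[LM26]{LM26} S.~Luo and B.~Malman, \emph{Tangential boundary behavior in Hilbert spaces of analytic functions}, arXiv:2601.02194.

\bibitem[LSSUW]{LSSUW} M.~T. Lacey, E.~T. Sawyer, C.-Y. Shen, I.~Uriarte-Tuero and B.~D. Wick, \emph{Two weight inequalities for the Cauchy transform from $\mathbb R$ to $\mathbb C_+$}, arXiv:1310.4820.

\bibitem[Mau74]{Mau74} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem[Nik70]{Nik70} E.~M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys 25 (1970), no.~6, 125--187.

\bibitem[NRS82]{NRS82} A.~Nagel, W.~Rudin and J.~H. Shapiro, \emph{Tangential boundary behavior of functions in Dirichlet-type spaces}, Ann. of Math. 116 (1982), 331--360.

\bibitem[NV02]{NV02} F.~Nazarov and A.~Volberg, \emph{The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. 87 (2002), 385--414.

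\bibitem[Pol93]{Pol93} A.~G. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, Algebra i Analiz 5 (1993), no.~2, 189--210; St. Petersburg Math. J. 5 (1994), 389--406.

\bibitem[Pro72]{Pro72} D.~Protas, \emph{Tangential limits of functions orthogonal to invariant subspaces}, Trans. Amer. Math. Soc. 166 (1972), 163--172.

\bibitem[Sak33]{Sak33} S.~Saks, \emph{On some functionals}, Trans. Amer. Math. Soc. 35 (1933), 549--556.

\bibitem[Sar88]{Sar88} D.~Sarason, \emph{Angular derivatives via Hilbert space}, Complex Variables Theory Appl. 10 (1988), 1--10.

\bibitem[Sar94]{Sar94} D.~Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, 1994.

\bibitem[Sha01]{Sha01} J.~E. Shapiro, \emph{Relative angular derivatives}, J. Operator Theory 46 (2001), 265--280.

\end{thebibliography}

\end{document}
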